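\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Princ}{Princ}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Mi}{Mi}
\DeclareMathOperator{\Cmi}{Cmi}
\newcommand{\Dc}{D_{\mathrm c}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\tri}[1]{\langle #1\rangle}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{illustration}[theorem]{Illustration}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Congruence lattices of complete lattices]{Representing a distributive algebraic lattice\\ by the congruences of a complete lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Gr\"atzer asked whether every bounded lattice has the same congruence lattice as some complete lattice. We show that the rational unit interval is a counterexample. Among congruence lattices with countably many compact elements, it gives the unique minimal obstruction: every counterexample maps onto it.

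More precisely, let $D$ be a distributive algebraic lattice with a compact unit and countably many compact elements. If $D$ has an uncountable antichain of completely meet-irreducible elements, then $D$ is not the congruence lattice of a complete lattice. If $D$ has no uncountable antichain of meet-irreducible elements, then $D$ is the congruence lattice of a complete modular lattice of breadth at most two. We obtain an exact criterion when the compact elements form a relatively normal or a dually relatively pseudocomplemented semilattice.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Introduction}

\subsection{The problem}
G. Gr\"atzer \cite{gG13} represented every bounded ordered set as $\Princ L$, the ordered set of principal congruences of a lattice $L$. His lattices have finite length, so they are complete. This led him to the following question; we number the problems as in the arXiv version.

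\smallskip

\textbf{Problem 9 of \cite{gG13}.} Given a bounded lattice $K$, is there always a complete lattice $L$ with $\Con L \cong \Con K$?

\smallskip

Here $\Con L$ consists of all congruences of $L$; they are not required to respect infinite joins or meets. We call a complete lattice $L$ with $\Con L \cong D$ a \emph{complete representation} of the distributive algebraic lattice $D$. If there is one, then the unit of $D$ is compact.

G. Gr\"atzer and H. Lakser \cite{GL21} showed that if a finite lattice has three or more maximal congruences, then its chains are forced to produce additional principal congruences. We start from an infinite form of this phenomenon. If a complete lattice has uncountably many maximal congruences, then one of its chains produces uncountably many principal congruences, or there are uncountably many compact congruences to begin with. In either case, we get a restriction on the abstract lattice $\Con L$. Most of this paper is about the converse.

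\subsection{Two illustrations}
Let $\OO$ be the lattice of open subsets of the Cantor space $2^\omega$. It is isomorphic to the ideal lattice of the countable atomless Boolean lattice, and so to the congruence lattice of the bounded chain $\mathbb Q \cap [0,1]$.

\begin{illustration}\label{I:O}
The lattice $\OO$ has no complete representation.
\end{illustration}

The proof is in Section~\ref{S:Many}. In outline, a lattice $L$ with $\Con L \cong \OO$ contains a binary tree of nested intervals, across each of which $\con(0,x)$ strictly grows. If $L$ is complete, then every branch determines an element $x$. This gives continuum many principal congruences, but $\OO$ has only countably many compact elements.

\begin{illustration}\label{I:C3}
The three-element chain $0 < p < 1$ has a complete modular representation.
\end{illustration}

Label the real interval $C = [0,1]$ with $1$. Repeatedly cut each interval labeled $1$ into thirds labeled $1, p, 1$, and each interval labeled $p$ into halves labeled $p, p$. Consider the increasing affine maps between intervals with the same label. Exactly three congruences of the chain $C$ are invariant under these maps: the two trivial ones and the one that collapses each closed middle third of the Cantor construction. Attach a triangle to the square $C^2$ along the graph of each map. By Theorem~\ref{T:triangle}, the result is a complete modular lattice with three congruences.

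\subsection{The results}\label{S:results}
For a distributive algebraic lattice $D$, let $\Dc$ be the join-semilattice of its compact elements. We call $D$ \emph{countably based} if $\Dc$ is countable. Let $\Mi D$ and $\Cmi D$ be the ordered sets of meet-irreducible and of completely meet-irreducible elements of $D$; the unit belongs to neither.

\begin{theorem}\label{T:main}
Let $D$ be a countably based distributive algebraic lattice with a compact unit.
\begin{enumerate}
\item If $\Cmi D$ has an uncountable antichain \textup{(}equivalently, if $\Cmi D$ is uncountable\textup{)}, then $D$ has no complete representation.
\item If $\Mi D$ has no uncountable antichain, then $D \cong \Con L$ for a complete modular lattice $L$ of breadth at most $2$.
\end{enumerate}
\end{theorem}

Part (i) answers Problem~9 in the negative. Part (ii) applies, for instance, to every countable distributive algebraic lattice with a compact unit.

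Call a distributive algebraic lattice $D'$ an \emph{image} of $D$ if there is a map of $D$ onto $D'$ that preserves arbitrary joins, finite meets, and compactness. For example, if $S$ is a bounded distributive lattice, then the images of $\Id S$ are the ideal lattices of the homomorphic images of $S$. The next result shows that Illustration~\ref{I:O} is present in every countably based counterexample.

\begin{theorem}\label{T:image}
For $D$ as in Theorem~\ref{T:main}, the following are equivalent.
\begin{enumerate}
\item Every image of $D$ has a complete representation.
\item Every image of $D$ has a complete modular representation of breadth at most~$2$.
\item $\OO$ is not an image of $D$.
\item $\Mi D$ has no uncountable antichain.
\end{enumerate}
\end{theorem}

We call $\Dc$ \emph{relatively normal} if, for all $p, q \in \Dc$, there are $p', q' \in \Dc$ with
\begin{equation}\label{E:normal}
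 p' \wedge q' = 0 \quad\text{and}\quad p \vee q = p' \vee q = p \vee q'.
\end{equation}
For $v, p \in \Dc$, let $v - p$ denote the least $w \in \Dc$ with $v \leq p \vee w$, if there is one. If $v - p$ always exists, then $\Dc$ is \emph{dually relatively pseudocomplemented}.

\begin{theorem}\label{T:exact}
Let $D$ be as in Theorem~\ref{T:main}, and let $\Dc$ be relatively normal or dually relatively pseudocomplemented. Then $D$ has a complete representation iff $\Cmi D$ is countable. The representation can then be chosen modular and of breadth at most~$2$.
\end{theorem}

In particular, a countable Boolean lattice is the semilattice of compact congruences of a complete lattice iff it is superatomic.

We do not obtain one exact criterion for all countably based $D$: the converse of Theorem~\ref{T:main}(i) fails by Theorem~\ref{T:example}, and that of (ii) by the example in Section~\ref{S:proofs}. The negative result holds in all cardinalities (Theorem~\ref{T:many}), while our positive results need a countable base.

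Section~\ref{S:Many} proves Theorem~\ref{T:main}(i). Sections~\ref{S:Construction} and~\ref{S:Triangle} turn a complete chain with a set of partial isomorphisms into a complete modular lattice. Sections~\ref{S:Tame} and~\ref{S:Coloring} produce the partial isomorphisms from $D$. Section~\ref{S:Proving} completes the proofs; it also contains a short negative solution of Problem~8 of \cite{gG13}, on principal congruences of modular lattices.

\subsection{Related results}
Without completeness, there is no obstruction in the countably based case. A.\,P. Huhn \cite{aH89} represented every distributive algebraic lattice with at most $\aleph_1$ compact elements as the congruence lattice of a lattice. For countably many compact elements, a theorem of G.\,M. Bergman gives a sectionally complemented modular lattice; see K.\,R. Goodearl and F. Wehrung \cite{GW01}. F. Wehrung \cite{fW07} proved that there are larger distributive algebraic lattices with no representation at all.

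The analogous question for \emph{complete} congruences has a very different answer: every complete lattice is the lattice of complete congruences of a complete lattice (see G. Gr\"atzer and H. Lakser \cite{GL91}), even of a modular one (R. Freese, G. Gr\"atzer, and E.\,T. Schmidt \cite{FGS91}).

Our construction has two sources. With a single triangle along the diagonal, it is the lattice $\mathsf M_3[C]$ of E.\,T. Schmidt, who used such lattices over the rationals to represent finite distributive lattices by countable modular lattices \cite{tS74}; see also the related constructions of E.\,T. Schmidt \cite{tS75} and R. Freese \cite{rF75}. For a finite chain, it becomes the familiar method of inserting diamonds into the square of a colored chain, as in G. Gr\"atzer, H. Lakser, and E.\,T. Schmidt \cite{GLS95}. Our tree arguments follow the classical proof of the Cantor--Bendixson theorem, and the substitutions of Section~\ref{S:Coloring} are similar to ordered Bratteli diagrams.

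\subsection{Notation}
We follow \cite{LTF} for the basic concepts. ``Countable'' includes finite. A congruence \emph{collapses} the interval $[x,y]$ if it contains $\con(x,y)$. A \emph{subdivision} of $[x,y]$ is a finite chain $x = z_0 \leq \dots \leq z_n = y$; the intervals $[z_j, z_{j+1}]$ are its \emph{steps}. If $\alpha_1 \vee \dots \vee \alpha_k$ collapses $[x,y]$, then $[x,y]$ has a subdivision in which every step is collapsed by some $\alpha_i$.

For $v \in \Dc$, let $M(v)$ be the set of maximal elements of $\{x \in D \mid v \nleq x\}$. Every $x$ with $v \nleq x$ is below a member of $M(v)$. Each $M(v)$ is an antichain, and $\Cmi D$ is the union of these antichains. This gives the equivalence stated in Theorem~\ref{T:main}(i).

We use distributivity in two forms. If $v \in \Dc$ and $v \leq p \vee q$, then $v = v' \vee v''$ for some compact $v' \leq p$ and $v'' \leq q$. If $m \in \Mi D$ and $p \wedge q \leq m$, then $p \leq m$ or $q \leq m$.

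\section{Many completely meet-irreducible elements}\label{S:Many}

Completeness enters through the following lemma.

\begin{lemma}\label{L:tree}
Let $L$ be a complete lattice and $o \in L$. Let $\mathcal I$ be a nonempty set of intervals $[c,d]$ with $o \leq c$ and $\con(o,c) < \con(o,d)$. Assume that every member of $\mathcal I$ contains two members $[c',d']$ and $[c'',d'']$ with $d' \leq c''$. Then $\Princ L$ contains a chain isomorphic to $\mathbb R$.
\end{lemma}

\begin{proof}
Choose $[c_s,d_s] \in \mathcal I$, for all finite $0$--$1$ sequences $s$, so that
\[
 c_s \leq c_{s0} < d_{s0} \leq c_{s1} < d_{s1} \leq d_s.
\]
For $\sigma \in 2^\omega$, let $x_\sigma$ be the join of the $c_s$ over the initial segments $s$ of $\sigma$; then $x_\sigma \in [c_s,d_s]$ for all these $s$. The sequences with infinitely many ones, ordered lexicographically, form a copy of the real interval $(0,1]$. Let $\sigma < \tau$ be two of them. Choose $s$ so that $\sigma$ extends $s0$ and $\tau$ extends $s1$, and choose $t$ extending $s1$ so that $\tau$ extends $t1$. Then $x_\sigma \leq c_{t0} < d_{t0} \leq x_\tau$, and so $\con(o,x_\sigma) < \con(o,x_\tau)$.
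\end{proof}

\begin{theorem}\label{T:many}
Let $\kappa$ be an infinite cardinal. Let $L$ be a complete lattice with at most $\kappa$ compact congruences and more than $\kappa$ completely meet-irreducible congruences. Then $\Princ L$ contains a chain isomorphic to $\mathbb R$. In particular, $\kappa \geq 2^{\aleph_0}$.
\end{theorem}

\begin{proof}
Call a set \emph{large} if it has more than $\kappa$ elements. A completely meet-irreducible congruence $\theta$ belongs to $M(\con(a,b))$ whenever $[a,b]$ is collapsed by the upper cover of $\theta$ but not by $\theta$. So there are $o < i$ in $L$ for which $M = M(\con(o,i))$ is large. For $o \leq c \leq d \leq i$, set
\[
 M[c,d] = \{\theta \in M \mid \theta \text{ collapses } [o,c] \text{ but not } [c,d]\}.
\]
For any subdivision of $[c,d]$, the set $M[c,d]$ is the union of the corresponding sets for the steps. Let $\mathcal I$ consist of the intervals $[c,d]$ with $M[c,d]$ large. Then $[o,i] \in \mathcal I$, and $\con(o,c) < \con(o,d)$ for $[c,d] \in \mathcal I$.

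Fix $[c,d] \in \mathcal I$. For a compact congruence $\alpha$, let $N_\alpha = \{\theta \in M[c,d] \mid \alpha \leq \theta\}$. The union of those sets $N_\alpha$ that are not large has at most $\kappa$ elements. Choose distinct $\theta, \theta' \in M[c,d]$ outside this union. By maximality, $\con(o,i) \leq \theta \vee \theta'$. So $\con(o,i) \leq \alpha \vee \alpha'$ for some compact $\alpha \leq \theta$ and $\alpha' \leq \theta'$. By the choice of $\theta$ and $\theta'$, both $N_\alpha$ and $N_{\alpha'}$ are large.

Subdivide $[c,d]$ into steps collapsed by $\alpha$ or by $\alpha'$. For some step $[e,f]$, the set $N_\alpha \cap M[e,f]$ is large. This step belongs to $\mathcal I$ and is not collapsed by $\alpha$. Similarly, some step belongs to $\mathcal I$ and is not collapsed by $\alpha'$. These two steps are distinct, so Lemma~\ref{L:tree} applies.
\end{proof}

The case $\kappa = \aleph_0$ is Theorem~\ref{T:main}(i). Illustration~\ref{I:O} follows, since the complement of each point is a dual atom of $\OO$. There are counterexamples of every infinite size.

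\begin{corollary}
If $B$ is an infinite free Boolean lattice, then $\Con B$ has no complete representation.
\end{corollary}

\begin{proof}
Let $\kappa = |B|$. The lattice $\Con B \cong \Id B$ has $\kappa$ compact elements and $2^\kappa$ dual atoms. The usual product measure is a strictly increasing map of $B$ into $\mathbb Q$, so every chain in $B$ is countable. Apply Theorem~\ref{T:many}.
\end{proof}

Lemma~\ref{L:tree} also shows that counting is not always enough.

\begin{theorem}\label{T:example}
There is a countably based distributive algebraic lattice $D$ with a compact unit such that $\Cmi D$ is countable and $D$ has no complete representation.
\end{theorem}

\begin{proof}
Let $X$ be the set of pairs $(s,i)$, where $s$ is a finite sequence of elements of $\{0,1\} \times \omega$ and $i \in \{0,1\}$. Write $s(i,n)$ for $s$ followed by $(i,n)$. Let $X_s$ be the set of all $(t,j)$ such that $t$ equals or extends $s$, and set
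\[
 U(s,i,N) = \{(s,i)\} \cup \bigcup_{n \geq 0} X_{s(i,n)} \cup \bigcup_{n \geq N} X_{s(1-i,n)}.
\]
Call a set open if, with each point $(s,i)$, it contains some $U(s,i,N)$. Let $D$ be the lattice of open sets. Since $X_s = U(s,0,N) \cup U(s,1,N')$ for all $N$ and $N'$, the open sets $X_s$ are compact; hence so are the open sets $U(s,i,N)$. Thus $D$ is a countably based distributive algebraic lattice with a compact unit. For $y \in X$, let $O_y$ be the largest open set missing $y$. Every element of $D$ is a meet of sets $O_y$, so $\Cmi D$ is countable.

Let $L$ be a complete representation, and identify $\Con L$ with $D$. Let $\mathcal I$ consist of the nontrivial intervals $[c,d]$ with $\con(0,c) \cap \con(c,d) = \varnothing$; then $[0,1] \in \mathcal I$. We verify the hypothesis of Lemma~\ref{L:tree} with $o = 0$, which gives a contradiction.

Let $[c,d] \in \mathcal I$ and $V = \con(c,d)$. Let $s$ be a shortest sequence occurring in a point of $V$. Then $V$ is the union of the open sets $V \setminus \{(s,0)\}$ and $V \setminus \{(s,1)\}$. Subdivide $[c,d]$ accordingly, and let $[e,f]$ be the first step for which $W = \con(e,f)$ contains a point $(s,i)$. Then $(s,1-i) \notin W$.

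The set $W$ contains $Y_n = X_{s(1-i,n)}$ for all large $n$. The compact set $\con(c,e)$ is covered by finitely many sets $X_t$, with $t \neq s$ and $t$ at least as long as $s$; so it meets only finitely many $Y_n$. Choose two of the $Y_n$, say $Y$ and $Y'$, that are contained in $W$ and disjoint from $\con(c,e)$. As subsets of $V$, they are disjoint from $\con(0,c)$ as well, and hence from $\con(0,e)$.

Since $(s,1-i) \notin W$ and $s$ is shortest, $W \setminus (Y \cup Y')$ is open. Subdivide $[e,f]$ so that the congruence of each step is contained in $Y$, in $Y'$, or in $W \setminus (Y \cup Y')$. The first step whose congruence meets $Y$ and the first step whose congruence meets $Y'$ are two distinct steps in $\mathcal I$.
\end{proof}

\section{Attaching triangles, the construction}\label{S:Construction}

\subsection{Preliminaries}
Let $C$ be a nontrivial complete chain. Let $\Phi$ be a set of order isomorphisms between nontrivial closed intervals of $C$, with the identity map of $C$ in $\Phi$. Set $A = C^2$, and write $p = (p_1,p_2)$ for $p \in A$.

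For $\varphi \colon [a,b] \to [c,d]$ in $\Phi$, let $\Gamma_\varphi \subseteq A$ be the graph of $\varphi$. It is a chain, closed under nonempty joins and meets, and two distinct points of $\Gamma_\varphi$ differ in both coordinates. For $p \in A$, let $\lambda_\varphi(p)$ be the point of $\Gamma_\varphi$ with first coordinate $(p_1 \vee a) \wedge b$, and let $\rho_\varphi(p)$ be the point with second coordinate $(p_2 \vee c) \wedge d$. Set
\[
 p^\varphi = \lambda_\varphi(p) \vee \rho_\varphi(p), \qquad
 p_\varphi = \lambda_\varphi(p) \wedge \rho_\varphi(p).
\]
The map $p \mapsto p^\varphi$ preserves binary joins and fixes the points of $\Gamma_\varphi$. If $\gamma \in \Gamma_\varphi$ is not the top of $\Gamma_\varphi$, then
\begin{equation}\label{E:proj}
 p \leq \gamma \quad\text{iff}\quad p^\varphi \leq \gamma.
\end{equation}
Indeed, $p_1 > \gamma_1$ implies $\lambda_\varphi(p) > \gamma$, and $p_2 > \gamma_2$ implies $\rho_\varphi(p) > \gamma$.

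\subsection{The construction}
For each $\varphi \in \Phi$, the \emph{triangle} $T_\varphi$ is a set of new elements $\tri{\gamma,\delta}_\varphi$, one for each pair $\gamma < \delta$ in $\Gamma_\varphi$. Distinct triangles are disjoint, even if the graphs cross or overlap. We also write $\tri{\gamma,\gamma}_\varphi$ for the old element $\gamma \in \Gamma_\varphi$. Let
\[
 L = L(\Phi) = A \cup \bigcup_{\varphi \in \Phi} T_\varphi.
\]
The \emph{floor} and the \emph{ceiling} of $x = \tri{\gamma,\delta}_\varphi$ are $x_* = \gamma$ and $x^* = \delta$. For $x \in A$, set $x_* = x^* = x$. We define $x \leq y$ to mean that
\[
 x^* \leq y_*, \quad\text{or}\quad x, y \text{ lie in the same triangle, } x_* \leq y_*, \text{ and } x^* \leq y^*.
\]
In both cases, $x_* \leq y_*$ and $x^* \leq y^*$. From this it follows at once that $\leq$ is an ordering that extends the ordering of $A$. The construction is self-dual: reversing $C$ reverses $L$ and interchanges floors and ceilings.

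To compute in $L$, we use the maps $h_\varphi, k_\varphi \colon L \to \Gamma_\varphi$ defined by
\[
 h_\varphi(x) = \begin{cases} x_* & \text{for } x \in T_\varphi,\\ (x^*)^\varphi & \text{otherwise,}\end{cases}
 \qquad
 k_\varphi(x) = \begin{cases} x^* & \text{for } x \in T_\varphi,\\ (x_*)_\varphi & \text{otherwise.}\end{cases}
\]
Note that $h_\varphi(x) \leq (x^*)^\varphi$, with strict inequality iff $x \in T_\varphi$. By \eqref{E:proj}, for $x \in L$ and $y \in T_\varphi$,
\begin{equation}\label{E:order}
 x \leq y \quad\text{iff}\quad x^* \leq y^* \text{ and } h_\varphi(x) \leq y_*.
\end{equation}

\subsection{$L$ is a complete lattice}
Since $L$ has a zero, the following lemma proves that it is a complete lattice.

\begin{lemma}\label{L:complete}
Let $X \subseteq L$ be nonempty, and let $\delta$ be the join in $A$ of the ceilings of the elements of $X$.
\begin{enumerate}
\item If $X$ has an upper bound $y \in T_\varphi$ with $\delta \nleq y_*$, then $\delta$ is the join of the ceilings of the elements of $X \cap T_\varphi$, and
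\[
 \bigvee X = \tri{\eta,\delta}_\varphi \in T_\varphi, \quad\text{where } \eta = \bigvee\{h_\varphi(x) \mid x \in X\}.
\]
\item If there is no such upper bound for any $\varphi$, then $\bigvee X = \delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The elements of $X \setminus T_\varphi$ have their ceilings below $y_*$. So some element of $X \cap T_\varphi$ has its ceiling strictly above $y_*$ in the chain $\Gamma_\varphi$. The statement about $\delta$ follows, and $\eta \leq y_* < \delta$ in $\Gamma_\varphi$. By \eqref{E:order}, $z = \tri{\eta,\delta}_\varphi$ is the least upper bound of $X$ among the elements of $T_\varphi$. If $w \notin T_\varphi$ is an upper bound, then $x^* \leq w_*$ for all $x \in X \cap T_\varphi$. So $\delta \leq w_*$ and $z \leq w$.

(ii) The element $\delta$ is an upper bound, and every upper bound $y$ satisfies $\delta \leq y_*$.
\end{proof}

\begin{lemma}\label{L:join}
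For $x, y \in L$ and $\varphi \in \Phi$,
\begin{align*}
 (x \vee y)^* &= x^* \vee y^*, & h_\varphi(x \vee y) &= h_\varphi(x) \vee h_\varphi(y),\\
 (x \wedge y)_* &= x_* \wedge y_*, & k_\varphi(x \wedge y) &= k_\varphi(x) \wedge k_\varphi(y).
\end{align*}
If $x \vee y \in T_\varphi$, then one of $x, y$ lies in $T_\varphi$ and has the same ceiling as $x \vee y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:complete} and duality, only the formula for $h_\varphi$ needs a proof, and only when $x \vee y \notin T_\varphi$. Let $\delta = x^* \vee y^*$ and $\eta = h_\varphi(x) \vee h_\varphi(y)$. Then
\[
 \eta \leq (x^*)^\varphi \vee (y^*)^\varphi = \delta^\varphi = h_\varphi(x \vee y).
\]
We may assume that $\delta^\varphi = (x^*)^\varphi$. Suppose that $\eta < \delta^\varphi$. Then $x \in T_\varphi$ and $\delta^\varphi = x^*$. If $y \in T_\varphi$, then $y^* = (y^*)^\varphi \leq x^*$; otherwise, $y^* \leq \eta < x^*$ by \eqref{E:proj}. By \eqref{E:order}, $\tri{\eta,x^*}_\varphi$ is an upper bound of $x$ and $y$, and $\delta \nleq \eta$. Lemma~\ref{L:complete}(i) now gives $x \vee y \in T_\varphi$, a contradiction.
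\end{proof}

It follows that $A$ is a sublattice of $L$, and that $T_\varphi \cup \Gamma_\varphi$ is a sublattice in which the pairs $\tri{\gamma,\delta}_\varphi$ are joined and met componentwise. Moreover, for $\gamma < \delta$ in $\Gamma_\varphi$,
\begin{equation}\label{E:diamond}
 \{\gamma,\ (\delta_1,\gamma_2),\ \tri{\gamma,\delta}_\varphi,\ (\gamma_1,\delta_2),\ \delta\}
\end{equation}
is a sublattice isomorphic to $\mathsf M_3$, since $p^\varphi = \delta$ and $p_\varphi = \gamma$ for $p = (\delta_1,\gamma_2)$ and for $p = (\gamma_1,\delta_2)$.

\subsection{$L$ is modular}
Call $[x,y]$ \emph{elementary} if it is of one of the following types.
\begin{enumerate}
\item[(E1)] $x < y$ are in $A$ and differ in just one coordinate.
\item[(E2)] $x = \tri{\gamma,\delta}_\varphi$ and $y = \tri{\gamma',\delta}_\varphi$, where $\gamma < \gamma' \leq \delta$.
\item[(E3)] $x = \tri{\gamma,\delta'}_\varphi$ and $y = \tri{\gamma,\delta}_\varphi$, where $\gamma \leq \delta' < \delta$.
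\end{enumerate}
Every nontrivial interval $[x,y]$ has a subdivision into elementary steps. If $x^* \leq y_*$, we pass through $x^*$ and $y_*$; otherwise, $x, y \in T_\varphi$ for some $\varphi$, and we pass through $\tri{x_*,y^*}_\varphi$.

\begin{lemma}\label{L:modular}
$L$ is a modular lattice of breadth $2$.
\end{lemma}

\begin{proof}
If $L$ is not modular, then there are $x < y$ and $z$ with $x \vee z = y \vee z$ and $x \wedge z = y \wedge z$. These equations pass to subintervals of $[x,y]$, so we may assume that $[x,y]$ is elementary. By duality, there are two cases. In both, we apply Lemma~\ref{L:join} to the two equations.

Let $[x,y]$ be of type (E1), say $x_1 < y_1$ and $x_2 = y_2$. Comparing floors and ceilings, we see that the first coordinate of $z_*$ is at most $x_1$ and that of $z^*$ is at least $y_1$. So $z \in T_\psi$ for some $\psi$, and
\[
 z_* \leq \lambda_\psi(x) < \lambda_\psi(y) \leq z^*.
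\]
Let $\beta = \rho_\psi(x) = \rho_\psi(y)$. Applying $h_\psi$, we get $\lambda_\psi(x) \vee \beta = \lambda_\psi(y) \vee \beta$, and so $\beta \geq \lambda_\psi(y)$. Applying $k_\psi$, we get $\beta \leq \lambda_\psi(x)$, a contradiction.

Let $[x,y]$ be of type (E2). Then $\gamma \wedge z_* = \gamma' \wedge z_*$. Since $\gamma'$ exceeds $\gamma$ in both coordinates, $z_* \leq \gamma$. Next, $\gamma \vee h_\varphi(z) = \gamma' \vee h_\varphi(z)$, so $h_\varphi(z) > \gamma$. Therefore, $z \notin T_\varphi$ and $z^* \nleq \gamma$. In particular, $z_* \neq z^*$, so $z \in T_\psi$ for some $\psi \neq \varphi$. Applying $k_\psi$, we get
\begin{equation}\label{E:mod}
 \gamma_\psi \wedge z^* = (\gamma')_\psi \wedge z^*.
\end{equation}
Since $\gamma$ is above the point $z_*$ of $\Gamma_\psi$, the first coordinate of $\lambda_\psi(\gamma)$ is at most $\gamma_1$ and the second coordinate of $\rho_\psi(\gamma)$ is at most $\gamma_2$. So $\gamma_\psi \leq \gamma$, whence $\gamma_\psi < z^*$. Thus $\gamma_\psi$ is not the top of $\Gamma_\psi$, and $\gamma'$ exceeds it in both coordinates. It follows that both $\lambda_\psi(\gamma')$ and $\rho_\psi(\gamma')$ are strictly above $\gamma_\psi$. So the right side of \eqref{E:mod} is strictly above $\gamma_\psi$, a contradiction.

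For the breadth, let $w = x \vee y \vee z$; we show that two of the three elements suffice. If one of them, say $x$, lies in a triangle and has ceiling $w^*$, then $[x,w^*]$ is a chain containing $x \vee y$ and $x \vee z$, and the larger of these is $w$. Otherwise, since $A$ is a product of two chains, we may assume that $x^* \vee y^* = w^*$. By the last statement of Lemma~\ref{L:join}, $x \vee y \in A$. So $x \vee y = w^* \geq w$.
\end{proof}

\section{The Triangle Theorem}\label{S:Triangle}

Call a congruence $\theta$ of the chain $C$ \emph{invariant} if, for all $\varphi \in \Phi$ and all $x, y$ in the domain of $\varphi$, we have $(x,y) \in \theta$ iff $(\varphi(x),\varphi(y)) \in \theta$.

\begin{theorem}\label{T:triangle}
$L(\Phi)$ is a complete modular lattice of breadth $2$, and $\Con L(\Phi)$ is isomorphic to the ordered set of invariant congruences of $C$.
\end{theorem}

\begin{proof}
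Only the last statement remains to be proved. Let $\Theta$ be a congruence of $L$. Its restriction to $A$ has the form $\theta_1 \times \theta_2$, where $\theta_1, \theta_2 \in \Con C$. Since the sublattices \eqref{E:diamond} are simple, $(x,y) \in \theta_1$ iff $(\varphi(x),\varphi(y)) \in \theta_2$. Taking the identity map for $\varphi$, we get $\theta_1 = \theta_2$, and this congruence is invariant.

An interval of type (E2) is perspective to $[\tri{\gamma,\gamma'}_\varphi, \gamma']$, so by \eqref{E:diamond} it generates $\con(\gamma,\gamma')$; dually for type (E3). So every principal congruence of $L$ is a join of congruences generated by intervals of $A$. Consequently, $\Theta$ is determined by its restriction to $A$.

Now let $\theta$ be invariant, and write $\equiv$ for $\theta \times \theta$. By invariance, the maps $\lambda_\varphi$ and $\rho_\varphi$ preserve $\equiv$; hence so does $p \mapsto p^\varphi$. For $x, y \in L$, we claim that the following two conditions are equivalent.
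\begin{enumerate}
\item[(a)] $x_* \equiv y_*$, $x^* \equiv y^*$, and either $x_* \equiv x^*$ or $x, y$ lie in the same triangle.
\item[(b)] $x^* \equiv y^*$, and $h_\varphi(x) \equiv h_\varphi(y)$ for all $\varphi \in \Phi$.
\end{enumerate}

Assume (a). If $x$ and $y$ lie in the same triangle, then (b) is immediate. Otherwise, $x_* \equiv x^* \equiv y^* \equiv y_*$, and so $h_\varphi(x) \equiv (x^*)^\varphi \equiv (y^*)^\varphi \equiv h_\varphi(y)$ for all $\varphi$.

Assume (b). If $x_* \equiv x^*$ and $y_* \equiv y^*$, then (a) holds. Otherwise, by symmetry, let $x_* \not\equiv x^*$, with $x \in T_\varphi$. Then
\[
 h_\varphi(y) \equiv x_* \not\equiv x^* \equiv (y^*)^\varphi.
\]
So $y \in T_\varphi$ and $y_* \equiv x_*$, verifying (a).

By Lemma~\ref{L:join}, (b) defines an equivalence relation compatible with joins. Since (a) is self-dual, this relation is compatible with meets as well. By (a), it extends $\theta \times \theta$ and depends isotonely on $\theta$. So restriction is an order isomorphism.
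\end{proof}

\section{Tame and wild pairs}\label{S:Tame}

In this section and the next, $D$ is a countably based distributive algebraic lattice, and $S = \Dc$. We isolate the property of $S$ that drives the construction.

\subsection{Tame pairs}
A \emph{prime sequence} is a sequence $v_0 \geq v_1 \geq \cdots$ of nonzero elements of $S$ such that, whenever $p, q \in S$ and some term is below $p \vee q$, some term is below $p$ or below $q$. The same then holds for any finite join.

For $m \in \Mi D$, the set $\{u \in S \mid u \nleq m\}$ is countable and directed downward. So each of its elements starts a descending sequence coinitial in this set. Such a sequence is prime; we call it a \emph{prime sequence at $m$}.

By a \emph{pair} we mean an element $(v,a)$ of $S^2$, to be thought of as $v$ modulo $a$. The pair $(u,b)$ \emph{refines} $(v,a)$ if $u \leq v$ and $b \geq a$.

\begin{definition}
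The \emph{tame} pairs form the smallest set satisfying the following two rules.
\begin{enumerate}
\item[(T1)] If $v \leq a$, then $(v,a)$ is tame.
\item[(T2)] If $v = v_0 \geq v_1 \geq \cdots$ is a prime sequence and $(v_n, a \vee v_{n+1})$ is tame for every $n$, then $(v,a)$ is tame.
\end{enumerate}
All other pairs are \emph{wild}.
\end{definition}

Applying the rules transfinitely, we assign an ordinal \emph{rank} to every tame pair. The pairs in (T1) have rank $0$, and every other tame pair arises by (T2) from pairs of smaller rank. By induction on the rank,
\begin{equation}\label{E:mono}
 \text{if $(v,a)$ is tame and $a \leq b \in S$, then $(v,b)$ is tame.}
\end{equation}

\begin{lemma}\label{L:restrict}
If $(v,a)$ is wild and $(v, a \vee w)$ is tame, where $w \in S$, then $(u,a)$ is wild for some compact $u \leq v \wedge w$.
\end{lemma}

\begin{proof}
Let $(v, a \vee w)$ be tame, and let $(u,a)$ be tame for every compact $u \leq v \wedge w$. We prove that $(v,a)$ is tame, by induction on the rank of $(v, a \vee w)$.

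If $v \leq a \vee w$, then $v \leq a \vee u$ for some compact $u \leq v \wedge w$. If $u \leq a$, then (T1) applies. Otherwise, (T2) applies to $(u,a)$ with some sequence $u = u_0, u_1, \dots$, and then it applies to $(v,a)$ with the sequence $v, u_0, u_1, \dots$.

If $v \nleq a \vee w$, take a prime sequence $v = v_0, v_1, \dots$ for which the pairs $(v_n, a \vee v_{n+1} \vee w)$ have smaller rank. By \eqref{E:mono}, the induction hypothesis applies with $v_n$ and $a \vee v_{n+1}$ in place of $v$ and $a$. So all the pairs $(v_n, a \vee v_{n+1})$ are tame, and therefore so is $(v,a)$.
\end{proof}

\subsection{Splitting families}
A nonempty set $\mathcal F$ of pairs is a \emph{splitting family} if every $(v,a) \in \mathcal F$ satisfies the following three conditions.
\begin{enumerate}
\item[(S1)] $v \nleq a$.
\item[(S2)] $(v,a)$ has refinements $(u_0,b_0), (u_1,b_1) \in \mathcal F$ with $u_0 \leq b_1$ and $u_1 \leq b_0$.
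\item[(S3)] For each $w \in S$, it has a refinement $(u,b) \in \mathcal F$ with $u \leq w$ or $w \leq b$.
\end{enumerate}

\begin{lemma}\label{L:wild}
If there is a wild pair, then the wild pairs form a splitting family.
\end{lemma}

\begin{proof}
(S1) follows from (T1), and (S3) from Lemma~\ref{L:restrict}. To verify (S2), let $(v,a)$ be wild. Call $b \in S$ \emph{light} if $(u, a \vee b)$ is wild for some compact $u \leq v$. By \eqref{E:mono}, the light elements form a down-set; it contains $0$ but not $v$. Let $I$ be maximal among the ideals of $S$ consisting of light elements. Since $v \nleq \bigvee I$, there is an $m \in M(v)$ above $\bigvee I$.

Take a prime sequence $v = v_0, v_1, \dots$ at $m$. By (T2), there is an $n$ such that $(v_n, a \vee w)$ is wild, where $w = v_{n+1}$. Now $w \nleq m$, so $w \notin I$. By the maximality of $I$, there is a $b \in I$ for which $b \vee w$ is not light. That is, $(u, a \vee b \vee w)$ is tame for every compact $u \leq v$.

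Since $b$ is light, $(u, a \vee b)$ is wild for some compact $u \leq v$. Lemma~\ref{L:restrict}, applied to this pair and $w$, gives a wild pair $(u_0, a \vee b)$ with $u_0 \leq v \wedge w$. Applied to the pair $(v_n, a \vee w)$ and $b$, it gives a wild pair $(u_1, a \vee w)$ with $u_1 \leq v \wedge b$. These two pairs verify (S2).
\end{proof}

\begin{lemma}\label{L:cantor}
The following are equivalent.
\begin{enumerate}
\item There is a splitting family.
\item $\OO$ is an image of $D$.
\item $\Mi D$ has an uncountable antichain.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) implies (ii). Let $S = \{w_0, w_1, \dots\}$. By (S2) and (S3), we can choose pairs $(v_s,a_s)$ in the family, for all finite $0$--$1$ sequences $s$, with the following properties. The pairs for $s0$ and $s1$ refine the pair for $s$; we have $v_{s0} \leq a_{s1}$ and $v_{s1} \leq a_{s0}$; and $v_s \leq w_n$ or $w_n \leq a_s$ whenever $s$ has length $n$.

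Let $\sigma \in 2^\omega$, and let $s$ range over its initial segments. By compactness and (S1), no $v_s$ is below the join of the $a_s$. By Zorn's Lemma, there is an $m_\sigma \in D$ maximal with respect to being above every $a_s$ and above no $v_s$. Since the $v_s$ form a chain, $m_\sigma$ is meet-irreducible.

For $x \in D$, set $f(x) = \{\sigma \mid x \nleq m_\sigma\}$. Then $f$ turns joins into unions and finite meets into intersections. Whether $\sigma \in f(w_n)$ depends only on the first $n$ terms of $\sigma$. So $f$ maps compact elements to clopen sets, and hence it maps $D$ into $\OO$. Finally, $f(v_s)$ is the set of all sequences extending $s$. Indeed, if $\sigma$ does not extend $s$, then $v_s \leq a_t$ for some initial segment $t$ of $\sigma$. So $f$ is onto.

(ii) implies (iii). Let $f \colon D \to \OO$ be the given map. For $\sigma \in 2^\omega$, let $m_\sigma$ be the largest $x$ with $\sigma \notin f(x)$. These elements are meet-irreducible, since $f$ preserves finite meets, and pairwise incomparable, since $f$ is onto.

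(iii) implies (i). Let $N \subseteq \Mi D$ be an uncountable antichain, and set
\[
 N(v,a) = \{m \in N \mid v \nleq m,\ a \leq m\}.
\]
Let $\mathcal F$ consist of the pairs for which this set is uncountable. It is nonempty, because the countably many sets $N(v,0)$ cover $N$. (S1) is clear. (S3) holds because $N(v,a)$ is covered by $N(v, a \vee w)$ and the sets $N(u,a)$ for compact $u \leq v \wedge w$.

For (S2), choose distinct $m_0, m_1 \in N(v,a)$ that lie in none of the countable sets of the form $N(u,b)$. Since $v \wedge m_1 \nleq m_0$, there is a compact $u_0 \leq v \wedge m_1$ with $u_0 \nleq m_0$. Choose $u_1$ symmetrically. Then $m_0 \in N(u_0, a \vee u_1)$ and $m_1 \in N(u_1, a \vee u_0)$, so both of these pairs belong to $\mathcal F$.
\end{proof}

\subsection{Two special classes}

\begin{lemma}\label{L:special}
Let $S$ be relatively normal or dually relatively pseudocomplemented, and let $v \in S$. If $M(v)$ is countable, then $(v,0)$ is tame.
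\end{lemma}

\begin{proof}
Let $M = M(v)$. The sets $U(x) = \{m \in M \mid x \nleq m\}$, for $x \in D$, form a topology on $M$. Since $U(x) = M$ iff $v \leq x$, this topology is compact. Call an element of the form $v - p$ a \emph{difference}; for instance, $v = v - 0$ is one.

We claim that, for $m \in M$ and compact $u \nleq m$, there is a difference $w \leq u$ with $w \nleq m$.

Let $S$ be dually relatively pseudocomplemented. By the maximality of $m$, we have $v \leq p \vee u$ for some compact $p \leq m$, and we take $w = v - p$.

Let $S$ be relatively normal. For distinct $m_0, m_1 \in M$, write $v = p \vee q$ with compact $p \leq m_1$ and $q \leq m_0$. With $p', q'$ as in \eqref{E:normal}, $U(p')$ and $U(q')$ are disjoint neighborhoods of $m_0$ and $m_1$. So $M$ is a countable compact Hausdorff space, and therefore it has a base of clopen sets. Choose a clopen $V$ with $m \in V \subseteq U(u)$. By compactness, $V = U(p)$ and $M \setminus V = U(q)$ for some compact $p \leq u \wedge v$ and $q \leq v$. Then $v = p \vee q$. Take $p', q'$ for these $p, q$ as in \eqref{E:normal}. Then $V \subseteq U(p')$ and $M \setminus V \subseteq U(q')$, so $v = p' \vee q'$. Since $p' \wedge q' = 0$, we get $p' = v - q'$, and $p' \leq p \leq u$ follows from $v = p \vee q'$. So $w = p'$ verifies the claim.

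By the claim, every difference not below $m \in M$ starts a prime sequence at $m$ consisting of differences.

Next, let $w = v - p$ and $m \in M$. If $p \leq m$, then $w \nleq m$. If $p \nleq m$, then $v \leq p \vee q$ for some compact $q \leq m$, and so $w \leq m$. Therefore, for $a \in S$, the set
\[
 Z(w,a) = \{m \in M \mid w \nleq m,\ a \leq m\} = M \setminus U(p \vee a)
\]
is closed. If $(w,a)$ is wild, then $w \nleq a$, so $v \nleq p \vee a$ and $Z(w,a) \neq \varnothing$.

Now let $(w,a)$ be wild, where $w$ is a difference, and let $m \in Z(w,a)$. Take a prime sequence $w = w_0, w_1, \dots$ of differences at $m$. Some $(w_n, a \vee w_{n+1})$ is wild, and
\[
 Z(w_n, a \vee w_{n+1}) \subseteq Z(w,a) \setminus \{m\}.
\]
If $(v,0)$ were wild, we could remove the countably many points of $M$ one after the other in this way. We would get a descending sequence of nonempty closed sets with empty intersection, contradicting compactness.
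\end{proof}

\section{Coloring the unit interval}\label{S:Coloring}

This section proves the following result.

\begin{theorem}\label{T:tame}
Let the unit of $D$ be compact, and let $(v,0)$ be tame for all $v \in S$. Then $D \cong \Con L$ for a complete modular lattice $L$ of breadth at most $2$.
\end{theorem}

We may assume that $D$ is nontrivial. As in Illustration~\ref{I:C3}, we cut the real unit interval repeatedly, following a substitution rule.

\subsection{States}
List the elements of $S^2$ as $(p_i,q_i)$, for $i < \omega$. Say that $v \in S$ \emph{fails at $i$} if $v \leq p_i \vee q_i$, but $v \nleq p_i$ and $v \nleq q_i$. For each nonzero $v \in S$, we fix two nonzero compact \emph{halves} $v'$ and $v''$ with $v = v' \vee v''$. If $i$ is the least index at which $v$ fails, we choose $v' \leq p_i$ and $v'' \leq q_i$. If there is no such index, we set $v' = v'' = v$.

\begin{lemma}\label{L:halves}
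Let $u_0 \geq u_1 \geq \cdots$ be nonzero elements of $S$. If $u_{n+1}$ is below a half of $u_n$ for infinitely many $n$, then the sequence is prime.
\end{lemma}

\begin{proof}
Otherwise, there are $i$ and $N$ such that $u_n$ fails at $i$ for all $n \geq N$. Whenever $n \geq N$ and $u_{n+1}$ is below a half of $u_n$, there is a $j \leq i$ at which $u_n$ fails and no later term fails. This can happen at most $i + 1$ times.
\end{proof}

For every tame pair $(v,a)$ with $v \nleq a$, fix a prime sequence $v = v_0, v_1, \dots$ such that the pairs $(v_n, a \vee v_{n+1})$ are tame and of smaller rank. This sequence depends on $a$ as well as on $v$.

We introduce two kinds of \emph{states}. Each state $\xi$ has a nonzero \emph{color} $|\xi| \in S$ and two \emph{successors}, $\xi^-$ and $\xi^+$. For nonzero $v \in S$, there is a \emph{root state} $[v]$ of color $v$, with
\[
 [v]^- = [v',0,0], \qquad [v]^+ = [v'',0,0].
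\]
For a tame pair $(v,a)$ with $v \nleq a$ and for $n < \omega$, there is a state $[v,a,n]$ of color $v_n$, with
\[
 [v,a,n]^- = [v,a,n+1], \qquad
 [v,a,n]^+ = \begin{cases} [v_n] & \text{if } v_n \leq a \vee v_{n+1},\\
 [v_n,\, a \vee v_{n+1},\, 0] & \text{otherwise.}\end{cases}
\]
The successors of a root state exist by the hypothesis of Theorem~\ref{T:tame}. In all cases, $|\xi| = |\xi^-| \vee |\xi^+|$.

\subsection{Letters and words}
Take a countable alphabet with infinitely many \emph{letters} assigned to each state. The color $|t|$ of a letter $t$ is the color of its state. To \emph{expand} a letter $t$ of state $\xi$ is to assign to it, once and for all, a word
\begin{equation}\label{E:word}
 W(t) = t^-\, t^+\, Z\, t^+\, t^-.
\end{equation}
Here $Z$ is a finite, possibly empty, word in which the color of every letter is below a half of $|t|$. The letters $t^-$ and $t^+$ have states $\xi^-$ and $\xi^+$, and they are \emph{new}: they are distinct, they differ from $t$ and from the letters of $Z$, and they have not been involved in an earlier expansion. Note that $|t|$ is the join of the colors of the letters of $W(t)$.

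A \emph{path} is a finite or infinite sequence of letters $t_0, t_1, \dots$ in which $t_{n+1}$ occurs in $W(t_n)$. Its $n$-th \emph{move} is \emph{negative} if $t_{n+1} = t_n^-$, \emph{positive} if $t_{n+1} = t_n^+$, and \emph{inner} otherwise. The letters on the paths starting at $t$, including $t$, are the \emph{descendants} of $t$. The next lemma holds no matter which letters have been expanded.

\begin{lemma}\label{L:path}
Let $t_0, t_1, \dots$ be an infinite path.
\begin{enumerate}
\item The colors $|t_n|$ form a prime sequence.
\item If no move is inner and infinitely many moves are positive, then, for some $n$,
\[
 |t_{n+1}| \leq \bigvee \{\, |t_j^-| : j \leq n \text{ and the $j$-th move is positive} \,\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a move from a letter of state $[v,a,i]$. A negative move leaves the pair $(v,a)$ unchanged. A positive move either reaches a root state or replaces $(v,a)$ by a pair of smaller rank. So a path with finitely many inner moves and infinitely many positive moves visits root states infinitely often.

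(i) If the $n$-th move is inner, or if $t_n$ has a root state, then $|t_{n+1}|$ is below a half of $|t_n|$. If this happens infinitely often, then Lemma~\ref{L:halves} applies. Otherwise, all but finitely many moves are negative, and the colors eventually follow one of the fixed prime sequences.

(ii) Let $t_k$ have a root state, and let $t_{n+1}$ be the next letter on the path that does. Then $k < n$. For $k < j \leq n$, the state of $t_j$ has the form $[v,a,i]$. The entry $a$ is $0$ for $j = k+1$. It is unchanged by a negative move, and a positive move from $t_j$, for $j < n$, replaces it by $a \vee v_{i+1} = a \vee |t_j^-|$. Finally, the $n$-th move is positive and reaches a root state, so $|t_{n+1}| \leq a \vee |t_n^-|$ for the entry $a$ of $t_n$. The inequality follows.
\end{proof}

We use the words $Z$ to make the substitution reflect the ordering of $S$.

\begin{lemma}\label{L:rich}
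All the letters can be expanded in such a way that, whenever $|s| \leq |t|$, every infinite path starting at $s$ contains a descendant of $t$.
\end{lemma}

\begin{proof}
We treat the countably many requirements $(s,t)$ one after the other, making finitely many expansions for each.

Let $(s,t)$ be the current requirement. Starting with $\{t\}$, repeatedly replace any letter $r$ that is already expanded by $r^-$ and $r^+$. This terminates, since only finitely many letters have been expanded, and $r^-$ and $r^+$ can only have been expanded later than $r$. We obtain a finite set $F$ of unexpanded descendants of $t$ whose colors join to $|t|$. Call a letter \emph{final} if it belongs to $F$, or if its color is below a half of $|r|$ for some $r \in F$.

Grow the tree of paths starting at $s$, level by level. Stop a path when it reaches a final letter. When a path reaches a letter that is neither final nor expanded, expand this letter with $Z$ empty. If this process did not end, then K\"onig's Lemma would give an infinite path with no final letter. This is impossible by Lemma~\ref{L:path}(i), because $|s|$ is below the join of the halves of the $|r|$, for $r \in F$. So the tree is finite. Let $G$ be the set of the final letters at its leaves.

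The letters of $F$ are still unexpanded. Expand each $r \in F$, letting $Z$ list the members of $G$ whose colors are below a half of $|r|$. Now every member of $G$ is a descendant of $t$. Whatever expansions follow, every infinite path starting at $s$ meets $G$, so the requirement is satisfied.

Each letter $t$ is expanded at the latest when we treat $(t,t)$.
\end{proof}

\subsection{Cells}
Fix the expansions provided by Lemma~\ref{L:rich} and a letter $e$ of color $1$. Let $C$ be the real interval $[0,1]$. We define closed subintervals of $C$, called \emph{cells}, each labeled by a letter. The only cell of level $0$ is $C$, with label $e$. A cell of level $n$ with label $t$ is cut into \emph{parts} of equal length, labeled from left to right by the letters of $W(t)$; these are cells of level $n+1$.

The color of a cell is the color of its label, so it is the join of the colors of its parts. A cell of level $n$ has length at most $4^{-n}$. The labels of the cells contained in a cell labeled $t$ are exactly the descendants of $t$.

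Let $\Phi$ be the set of all increasing affine bijections between cells with the same label. It contains the identity map of $C$. Each $\varphi \in \Phi$ maps the cells in its domain onto the cells in its range, and it preserves their labels.

The next lemma controls intervals with arbitrary real endpoints. It is the reason for the definition of tame pairs.

\begin{lemma}\label{L:cover}
For $x < y$ in $C$ and $d \in D$, the following are equivalent.
\begin{enumerate}
\item Every cell contained in $[x,y]$ has color at most $d$.
\item $[x,y]$ is covered by finitely many cells of color at most $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (ii), and let $c \subseteq [x,y]$ be a cell. For large $n$, every cell of level $n$ in $c$ lies in one of the covering cells. The color of $c$ is the join of the colors of these cells, so (i) holds.

Assume (i). Let $c_n = [l_n,r_n]$ be the cell of level $n$ with $l_n \leq x < r_n$, and let $t_n$ be its label. We claim that $|t_n| \leq d$ for some $n$, and hence for all large $n$.

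Choose $k$ with $r_k \leq y$. For $n \geq k$, the parts of $c_n$ to the right of $c_{n+1}$ are contained in $[x,y]$. If, for some $n \geq k$, the cell $c_{n+1}$ is not one of the last two parts of $c_n$, then $|t_n| = |t_n^+| \vee |t_n^-| \leq d$.

Otherwise, the path $t_k, t_{k+1}, \dots$ has no inner move. It has infinitely many positive moves: if $c_{n+1}$ were the last part of $c_n$ for all large $n$, then $r_n$ would be eventually constant, whereas $r_n > x$ and $r_n$ converges to $x$. At each positive move, the last part of $c_n$ lies in $[x,y]$, so $|t_n^-| \leq d$. The claim now follows from Lemma~\ref{L:path}(ii).

The form of the words \eqref{E:word} is left-right symmetric, so the same holds for the cells $[l,r]$ with $l < y \leq r$. For large $n$, these two end cells of level $n$ and the cells of level $n$ between them verify (ii).
\end{proof}

For $d \in D$, let $\theta_d$ be the reflexive and symmetric relation on $C$ that relates $x < y$ iff the conditions of Lemma~\ref{L:cover} hold. By condition (i), it passes to subintervals and it is invariant; by condition (ii), it is transitive. So $\theta_d$ is an invariant congruence of $C$. It collapses a cell iff the color of the cell is at most $d$.

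\begin{lemma}\label{L:iso}
The map $d \mapsto \theta_d$ is an isomorphism between $D$ and the ordered set of invariant congruences of $C$.
\end{lemma}

\begin{proof}
The map is isotone. Let $d \nleq d'$, and choose a letter $s$ with $|s| \leq d$ and $|s| \nleq d'$. Since $|t| = |t^-| \vee |t^+|$ for all $t$, there is an infinite path starting at $s$ on which no color is below $d'$. By Lemma~\ref{L:rich}, it contains a descendant of $e$, that is, the label of a cell. This cell is collapsed by $\theta_d$ but not by $\theta_{d'}$. So the map is an order embedding.

Now let $\theta$ be an invariant congruence. Let $P$ be the set of labels of the cells collapsed by $\theta$, and let $d = \bigvee\{|t| : t \in P\}$. The set $P$ is closed under taking descendants. By invariance, $\theta$ collapses every cell with a label in $P$.

Let $c$ be a cell of color at most $d$. By compactness, its color is below $|t_1| \vee \dots \vee |t_k|$ for some $t_1, \dots, t_k \in P$. Take an infinite path starting at the label of $c$. By Lemma~\ref{L:path}(i), it reaches a letter whose color is below some $|t_i|$. By Lemma~\ref{L:rich}, it then reaches a descendant of $t_i$, so it meets $P$. By K\"onig's Lemma, $c$ is subdivided into finitely many cells with labels in $P$. Hence $\theta$ collapses $c$.

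So $\theta$ collapses exactly the cells of color at most $d$. Therefore, an interval collapsed by $\theta$ satisfies Lemma~\ref{L:cover}(i), and an interval satisfying Lemma~\ref{L:cover}(ii) is collapsed by $\theta$. That is, $\theta = \theta_d$.
\end{proof}

By Lemma~\ref{L:iso} and Theorem~\ref{T:triangle}, $\Con L(\Phi) \cong D$. This proves Theorem~\ref{T:tame}.

\section{Proving Theorems~\ref{T:main}--\ref{T:exact}}\label{S:Proving}

\subsection{The proofs}\label{S:proofs}
Theorem~\ref{T:main}(i) was verified in Section~\ref{S:Many}.

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(ii)}]
By Lemma~\ref{L:cantor}, there is no splitting family. By Lemma~\ref{L:wild}, every pair is tame. Apply Theorem~\ref{T:tame}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:image}]
Clearly, (ii) implies (i), and (i) implies (iii) by Illustration~\ref{I:O}. By Lemma~\ref{L:cantor}, (iii) and (iv) are equivalent.

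Assume (iii), and let $D'$ be an image of $D$. The compact elements of $D'$ are exactly the images of the compact elements of $D$. So $D'$ is countably based and has a compact unit. An image of $D'$ is an image of $D$, so $\OO$ is not an image of $D'$. By Lemma~\ref{L:cantor}, Theorem~\ref{T:main}(ii) applies to $D'$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exact}]
The condition is necessary by Theorem~\ref{T:main}(i). If it holds, then every $M(v)$ is countable, so Lemma~\ref{L:special} and Theorem~\ref{T:tame} apply.
\end{proof}

Theorem~\ref{T:exact} shows that the converse of Theorem~\ref{T:main}(ii) fails. Let $D$ be the lattice of up-sets of the tree of finite $0$--$1$ sequences, ordered by extension. Two principal up-sets are comparable or disjoint, so $\Dc$ is relatively normal. The completely meet-irreducible elements are the complements of the principal down-sets; hence $D$ has a complete representation. But the complements of the infinite branches form an uncountable antichain in $\Mi D$.

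\subsection{Principal congruences of modular lattices}
In Theorems~\ref{T:image} and~\ref{T:exact}, modularity imposes no further condition on the congruence lattice. For principal congruences, it does. Problem~8 of \cite{gG13} asks whether every finite bounded ordered set is $\Princ K$ for some countable modular lattice $K$. We answer it by adapting the argument on adjacent intervals that G. Gr\"atzer and H. Lakser \cite{GL21} use for three dual atoms.

\begin{theorem}
There is no modular lattice $K$ such that $\Princ K$ is isomorphic to $\mathsf M_3$ as an ordered set.
\end{theorem}

\begin{proof}
Let $K$ be such a lattice. The largest principal congruence is the unit of $\Con K$, and the three middle ones, $\alpha_1, \alpha_2, \alpha_3$, are atoms of $\Con K$. Say that an interval has color $i$ if it generates $\alpha_i$. By distributivity, the join of two of these atoms does not contain the third, so it is not principal. Thus adjacent intervals $[a,b]$ and $[b,c]$ cannot have two different colors.

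Let $\alpha = \alpha_1 \vee \alpha_2 \vee \alpha_3$. A nontrivial interval collapsed by $\alpha$ has a subdivision into colored steps. They all have the same color, so the interval has that color too. Hence all nontrivial intervals in one block of $\alpha$ have the same color, and $\alpha$ has at least three blocks. An interval not collapsed by $\alpha$ generates the unit, so $K/\alpha$ is simple. Therefore, $K/\alpha$ is not a chain. Choose $x, y \in K$ incomparable modulo $\alpha$. Both $[x \wedge y, x]$ and $[x \wedge y, y]$ generate the unit.

Recall that in a modular lattice, if $a < b$, $c < d$, and $\con(a,b) \leq \con(c,d)$, then some nontrivial subinterval of $[a,b]$ is projective to a subinterval of $[c,d]$; see \cite{LTF}. So there are $[a,b] \subseteq [x \wedge y, x]$ of color $1$ and $[c,d] \subseteq [x \wedge y, y]$ of color $2$. By modularity, $(u,v) \mapsto u \vee v$ embeds $[x \wedge y, x] \times [x \wedge y, y]$ into $K$. So the adjacent intervals $[a \vee c, b \vee c]$ and $[b \vee c, b \vee d]$ have colors $1$ and $2$, a contradiction.
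\end{proof}

\end{document}
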